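\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\via}[1]{\stackrel{#1}{\leftrightarrow}}

\begin{document}
\title{Exponential extinction time for the contact process\\ on general graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the contact process on a finite connected graph $G$, with infection rate above the critical rate of $\Z$. Schapira and Valesin showed that its mean extinction time is at least $\exp\{c_\varepsilon|G|/(\log|G|)^{1+\varepsilon}\}$, and that a single infection lasts this long with probability bounded away from zero. We give a short proof of their theorem which also removes the logarithm: both statements hold with $\exp\{c|G|\}$, where $c$ depends only on the infection rate.
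\end{abstract}

\section{Introduction}

In the \emph{contact process} with rate $\lambda>0$ on a graph $G$, each infected vertex recovers at rate $1$ and infects each of its neighbors at rate $\lambda$. We write $\xi^A_t$ for the set of vertices infected at time $t$ when the initial set is $A$, and $\lambda_c(\Z)$ for the threshold above which a single infection on $\Z$ can survive forever. The books \cite{L85,L99} provide background.

On a finite graph the infection always disappears, and the question is how the \emph{extinction time}
\[
\tau_G=\inf\{t:\xi^G_t=\varnothing\}
\]
grows with the number $|G|$ of vertices. For $\lambda>\lambda_c(\Z)$ the growth is exponential on line segments \cite{DL,DS}. Mountford, Mourrat, Valesin and Yao \cite{MMVY} extended this to connected graphs of bounded degree. Schapira and Valesin then dropped the condition on the degrees, at the price of a logarithm.

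\begin{theorem}[\cite{SV}]\label{thm:SV}
Let $\lambda>\lambda_c(\Z)$ and $\varepsilon>0$. There is $c_\varepsilon>0$ such that, for every finite connected graph $G$ with $|G|\ge2$ and every non-empty $A\subseteq G$,
\[
\E[\tau_G]\ge t\quad\text{and}\quad \P[\xi^A_t\ne\varnothing]>c_\varepsilon,
\qquad\text{where } t=\exp\Big\{\frac{c_\varepsilon|G|}{(\log|G|)^{1+\varepsilon}}\Big\}.
\]
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The argument yields the following stronger statement, which to our knowledge is new.

\begin{theorem}\label{thm:main}
Let $\lambda>\lambda_c(\Z)$. There is $c>0$ such that every finite connected graph $G$ with $|G|\ge2$ satisfies
\begin{equation}\label{eq:main1}
\E[\tau_G]\ge e^{c|G|}
\end{equation}
and, for every non-empty $A\subseteq G$,
\begin{equation}\label{eq:main2}
\P\big[\xi^A_{\exp\{c|G|\}}\neq\varnothing\big]>c.
\end{equation}
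\end{theorem}

Theorem \ref{thm:SV} follows with $c_\varepsilon=c(\log2)^{1+\varepsilon}$. On trees the exponent in \eqref{eq:main1} has the right order, since in each unit of time the probability that all vertices recover and nothing is transmitted is at least $((1-e^{-1})e^{-2\lambda})^{|G|}$. We do not revisit the other theorem of \cite{SV}, on the limit law of $\tau_G/\E[\tau_G]$.

Let us compare the two proofs. In \cite{SV}, estimates for segments and stars lead to a coupling of the process with the one started from full occupancy, and the coupling gives a product inequality for mean extinction times. Four successively better lower bounds are then derived, and a further argument treats a general initial set. We need neither the coupling, nor separate estimates for stars, nor this sequence of bounds. One hitting estimate shows that $\log\E[\tau]$ is almost superadditive when a tree is cut at a vertex or at an edge, and one induction gives \eqref{eq:main1}. Because the exponent is linear, \eqref{eq:main2} then follows at once from Harris' inequality.

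The main new step is the cut at a vertex $o$. If $o$ were permanently infected, the subtrees attached to it would evolve independently, a fact used in \cite{BNNS} to prove upper bounds on survival times. We recover this independence by a union bound over a coarse description of the times at which $o$ is infected. The cost of the union bound does not depend on the degree of $o$, and this is why the logarithm disappears.

The cut at an edge is a version of the product inequalities of \cite{MMVY,CMMV,SV}, and the idea of using such an inequality inductively comes from those papers. We also borrow from \cite{SV} the chaining of infection paths over overlapping time intervals. What differs is how two paths are linked: we pass the infection across the edge, between two independent systems.

Section \ref{sec:tools} collects notation, three classical facts about dimension one, and the hitting estimate. Section \ref{sec:proof} treats the two cuts and proves Theorem \ref{thm:main}.

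\section{Preliminaries and tools}\label{sec:tools}

\subsection{Notation and conventions}

Fix $\lambda>\lambda_c(\Z)$. All constants are positive and depend only on $\lambda$; those written $c$ or $C$ may change from line to line. Sets of times are Borel, and $|I|$ is the Lebesgue measure of such a set $I$.

We use the graphical construction. Each vertex carries a Poisson process of \emph{recovery marks} of rate $1$, each oriented edge carries a Poisson process of \emph{arrows} of rate $\lambda$, and these are all independent. An infection path, or simply a \emph{path}, moves forward in time, avoids recovery marks and may jump along arrows. We write $(x,s)\leftrightarrow(y,t)$ if a path leads from $(x,s)$ to $(y,t)$, and $\via{U}$ if it can be chosen to stay in $U$. The same notation applies to sets of points, and $\xi^A_t=\{y:A\times\{0\}\leftrightarrow(y,t)\}$. Reversing both time and the arrows preserves the law of the construction. Harris' inequality states that events which are decreasing in the arrows and increasing in the recovery marks are positively correlated \cite[Theorem 20.4]{LP}.

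Deleting edges only destroys paths, so by passing to a spanning tree it suffices to prove Theorem \ref{thm:main} for trees. From now on $T$ is a finite tree, and we set
\[
\ell(T)=2+\log\E[\tau_T].
\]
Then $2\le\ell(U)\le\ell(T)$ for every subtree $U$. We say that $U$ is \emph{crossed} during a time interval if some path defined on the whole interval stays in $U$. As in \cite[Lemma 4.5]{MMVY},
\begin{equation}\label{eq:cross}
\P\big[U\text{ is not crossed during }[0,t]\big]=\P[\tau_U\le t]\le t/\E[\tau_U].
\end{equation}
Indeed, $\tau_U>jt$ requires crossings of $j$ consecutive intervals of length $t$. Hence $\P[\tau_U>jt]\le\P[\tau_U>t]^j$, and summing over $j$ gives $\E[\tau_U]\le t/\P[\tau_U\le t]$.

A \emph{branch} of $T$ at a vertex $o$ is a connected component $U$ of $T\setminus\{o\}$. Its \emph{root} is the neighbor $x$ of $o$ in $U$. Arrows from $o$ to $x$ are the \emph{entrances} of $U$, and arrows from $x$ to $o$ are its \emph{exits}.

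\subsection{Some facts about the one-dimensional process}

The assumption $\lambda>\lambda_c(\Z)$ enters only through the following classical results.
\begin{itemize}
\item[(a)] The process on $\{0,1,2,\dots\}$ started from $\{0\}$ survives forever with some probability $\rho>0$ \cite{DG}; see also \cite[Proposition 2.1]{MMVY}.
\item[(b)] For the process on $\Z$ started from $\{\dots,-1,0\}$, the rightmost infected site $r_t$ satisfies $r_t/t\to\alpha$ almost surely, for a constant $\alpha>0$ \cite[Section VI.2]{L85}.
\item[(c)] As $n\to\infty$, $\frac1n\log\tau_{\{0,\dots,n\}}$ converges in probability to a positive constant \cite{DS}.
\end{itemize}
Applying (c) to a longest segment of $T$, we get
\begin{equation}\label{eq:diam}
\operatorname{diam}(T)\le C\ell(T).
\end{equation}

\begin{lemma}\label{lem:line}
There are an integer $b\ge1$ and $q>0$ such that, for any two vertices $x,y$ at distance $n\ge 0$ in a tree and for $t\in\{bn,2bn\}$, we have $\P[(x,0)\leftrightarrow(y,t)]\ge q$.
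\end{lemma}

\begin{proof}
Take an integer $a>1/\alpha$ and let $b=2a$. We may work in the segment $\{0,\dots,n\}$ with $x=0$ and $y=n$. The probability is positive for each $n$, so it is enough to let $n\to\infty$.

By (b), with probability $1-o(1)$ some path traverses the segment from $0$ to $n$ within the time interval $[0,an]$. A path in the half-line from $(0,0)$ up to time $an$ must either reach $n$ or meet this traversal. So by (a), with probability at least $\rho-o(1)$ a path in the segment joins $(0,0)$ to $\{n\}\times[0,an]$. By symmetry, with the same probability and independently, another joins $\{0\}\times[t-an,t]$ to $(n,t)$. By (c), with probability $1-o(1)$ the segment is crossed during $[0,t]$. Such a crossing meets both paths, so $\P[(0,0)\leftrightarrow(n,t)]\ge\rho^2-o(1)$.
\end{proof}

\subsection{A hitting estimate and two consequences}

Our basic tool says that an infection which survives in a branch is very likely to use an exit during any large set of times fixed in advance.

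\begin{lemma}\label{lem:hit}
There is $c_0\in(0,\lambda)$ such that, for every branch $U$, every $A\subseteq U$, $s>0$ and $J\subseteq[0,s]$, each of the following events has probability at most $2\exp\{-c_0|J|/\ell(U)\}$:
\begin{itemize}
\item[(i)] $A\times\{0\}\via{U}U\times\{s\}$, but no path in $U$ leads from $A\times\{0\}$ to an exit at a time in $J$;
\item[(ii)] $U\times\{0\}\via{U}A\times\{s\}$, but no path in $U$ leads from an entrance at a time in $J$ to $A\times\{s\}$.
\end{itemize}
\end{lemma}

\begin{proof}
By time reversal we need only treat (i). Let $x$ be the root of $U$, and $r$ the largest distance from $x$ to a vertex of $U$. Given $y\in U$ at distance $d$ from $x$, choose $z\in U$ at distance $r-d$ from $x$. Travel from $y$ to $x$ in time $2bd$, and then to $z$ and back in time $b(r-d)$ each way. By Lemma \ref{lem:line},
\[
\P\big[(y,0)\via{U}(x,2br)\big]\ge q^3\qquad\text{for all }y\in U.
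\]
Run the process in $U$ from $A$. For an integer $j\in[2br,s]$, let $J_j=J\cap[j,j+1)$. Say that trial $j$ succeeds if $x$ is infected at time $j$, has no recovery mark in $[j,j+1)$, and there is an exit in $J_j$. Given any history up to time $j-2br$ in which the process is still alive, this has probability at least
\[
q^3e^{-1}(1-e^{-\lambda|J_j|})\ge\kappa|J_j|,\qquad\text{where }\kappa=q^3e^{-1}(1-e^{-\lambda}).
\]
Let $h=2br+1$. Trials whose indices are congruent modulo $h$ use disjoint time intervals $[j-2br,j+1)$, and for some congruence class $\sum_j|J_j|\ge|J|/h-1$. On the event (i), all these trials start with the process alive, and all fail. By the Markov property, this has probability at most $\exp\{\kappa-\kappa|J|/h\}$. Finally, $e^\kappa\le2$, and $h\le C\ell(U)$ by \eqref{eq:diam}.
\end{proof}

The first consequence will be used to cut at a vertex. We say that a branch $U$ \emph{bridges} $I$ to $J$ if a path in $U$ leads from an entrance at a time in $I$ to an exit at a time in $J$.

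\begin{lemma}\label{lem:bridge}
There are $c_1\in(0,1)$ and $C_1$ such that the following holds with
\[
w(z)=\max\{c_1,\;z-C_1\log z\}.
\]
For every branch $U$ there is a scale $u\in\{1,2,4,8,\dots\}$, $u\le C\ell(U)^2$, such that for all $I\subseteq[0,u]$ and $J\subseteq[u,2u]$ with $|I|,|J|\ge u/4$,
\[
\P[U\text{ does not bridge }I\text{ to }J]\le e^{-w(\ell(U))}.
\]
\end{lemma}

\begin{proof}
We give one scale for each term of the maximum. With $u=1$, there is a bridge if there are an entrance in $I$, an exit in $J$, and no recovery mark at the root during $[0,2]$. This has probability at least $c_1:=e^{-2}(1-e^{-\lambda/4})^2$, and $1-c_1\le e^{-c_1}$.

Next write $\ell=\ell(U)$, and let $u$ be the least power of two with $u\ge 4\ell^2/c_0$. Let $A$ be the set of $y$ with $U\times\{0\}\via{U}(y,u)$. Let $B$ be the set of $y$ such that a path in $U$ leads from $(y,u)$ to an exit in $J$. If there is no bridge, then one of the following occurs:
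\begin{itemize}
\item $U$ is not crossed during $[0,2u]$;
\item $A\times\{u\}\via{U}U\times\{2u\}$, but $A\cap B=\varnothing$;
\item $U\times\{0\}\via{U}B\times\{u\}$, but no path in $U$ leads from an entrance in $I$ to $B\times\{u\}$.
\end{itemize}
The set $A$ depends only on times before $u$, and $B$ only on times after $u$. So we may apply Lemma \ref{lem:hit}(i) given $A$ to the second event, and Lemma \ref{lem:hit}(ii) given $B$ to the third. With \eqref{eq:cross}, the total probability is at most $2ue^{2-\ell}+4e^{-\ell}\le\ell^{C_1}e^{-\ell}$.
\end{proof}

The second consequence will be used to cut at an edge.

\begin{lemma}\label{lem:pass}
Suppose that deleting an edge splits $T$ into subtrees $U$ and $U'$. For all $x\in U$, $y\in U'$ and $s>0$,
\[
\P\Big[(x,0)\via{U}U\times\{s\},\ \ U'\times\{0\}\via{U'}(y,s),\ \ (x,0)\nleftrightarrow(y,s)\Big]\le4e^{-cs/\ell(T)^2}.
\]
\end{lemma}

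\begin{proof}
Both subtrees are branches, and the exits of $U$ are the entrances of $U'$. Let $L=\ell(T)$, let $v$ be the root of $U$, and put
\[
F=\{(x,0)\via{U}U\times\{s\}\},\qquad I=\{t\in[0,s]:(x,0)\via{U}(v,t)\}.
\]
Given the marks and arrows inside $U$, there is no exit of $U$ in $I$ with probability $e^{-\lambda|I|}$. So Lemma \ref{lem:hit}(i) with $J=[0,s]$ gives $\E[\mathbf 1_Fe^{-\lambda|I|}]\le2e^{-c_0s/L}$. Under the same conditioning, apply Lemma \ref{lem:hit}(ii) to $U'$, $\{y\}$ and $I$. It bounds the probability in the statement by
\[
2\,\E\big[\mathbf 1_Fe^{-c_0|I|/L}\big]=2\,\E\big[(\mathbf 1_Fe^{-\lambda|I|})^\theta\big]\le2\big(2e^{-c_0s/L}\big)^\theta,
\qquad\theta=\frac{c_0}{\lambda L}<1,
\]
where the last step is Jensen's inequality.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In the next two subsections, ``infected'' and ``healthy'' refer to the process on $T$ started from full occupancy.

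\subsection{Step 1: cutting at a vertex}

\begin{proposition}\label{prop:vertex}
There is $C_2$ such that, if $U_1,\dots,U_d$ are the branches of $T$ at a vertex $o$, with $d\ge1$, then
\[
\sum_{i=1}^dw(\ell(U_i))\le\ell(T)+C_2\max_i\ell(U_i)^2 .
\]
\end{proposition}

\begin{proof}
Let $W$ be the sum on the left, let $u_i$ be the scale of $U_i$ from Lemma \ref{lem:bridge}, and set $s=2\max_iu_i$. Call a time interval \emph{high} if $o$ is infected for at least half of it, and \emph{low} otherwise. We first show that for every integer $j\ge1$,
\begin{equation}\label{eq:descent}
\P\big[\,[(j-1)s,js]\text{ is high and }[js,(j+1)s]\text{ is low}\,\big]\le e^{9s-W}.
\end{equation}

Condition on the recovery marks at $o$. Cut $[(j-1)s,(j+1)s]$ at these marks and at the integers. This produces $2s+R$ pieces, where $R$ is Poisson with mean $2s$. Divide each piece into four equal open quarters. A \emph{guess} selects one quarter in each piece. Given a guess, let $J$ be the union of the quarters that precede the selected one in their piece, and $I$ the union of those that follow it. The guess is
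\begin{itemize}
\item \emph{correct} if $o$ is infected throughout $I$ and healthy throughout $J$;
\item \emph{admissible} if for each $i$ there is $t_i\ge u_i$ such that
\[
|I\cap[t_i-u_i,t_i]|\ge u_i/4\quad\text{and}\quad|J\cap[t_i,t_i+u_i]|\ge u_i/4.
\]
\end{itemize}
Under our conditioning, the list of admissible guesses is deterministic.

A correct guess always exists, since inside a piece $o$ can only change from healthy to infected. On the event in \eqref{eq:descent}, a correct guess is also admissible. To see this, divide $[(j-1)s,(j+1)s]$ into intervals of length $u_i$. One in the first half is high and one in the second half is low, so some high interval is immediately followed by a low one. The selected quarters fill exactly a quarter of each. Hence $I$ fills at least a quarter of the high interval, and $J$ at least a quarter of the low one.

Now fix an admissible guess. If it is correct, then no branch bridges $I$ to $J$, because a bridge would infect $o$ at a time in $J$. Whether $U_i$ bridges $I$ to $J$ depends only on its entrances, its exits, and the marks and arrows inside it. These are independent for different $i$, and independent of the marks at $o$. By Lemma \ref{lem:bridge}, the guess is therefore correct with conditional probability at most $e^{-W}$. The expected number of guesses is $\E[4^{2s+R}]=4^{2s}e^{6s}\le e^{9s}$, and \eqref{eq:descent} follows.

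Let $N$ be the number of high intervals before the first low one in the sequence $[0,s],[s,2s],\dots$ Then $\tau_T\ge Ns/2\ge N$. Also, $N\ge1$ if $o$ has no recovery mark in $[0,s]$. By \eqref{eq:descent} and Markov's inequality, for any $M>0$,
\[
e^{-s}\le\P[1\le N\le M]+\P[N>M]\le Me^{9s-W}+\E[\tau_T]/M.
\]
The choice $M=2e^s\E[\tau_T]$ gives $4\E[\tau_T]\ge e^{W-11s}$. Thus $W\le\ell(T)+11s$, and $s\le C\max_i\ell(U_i)^2$.
\end{proof}

\begin{corollary}\label{cor:size}
Every finite tree satisfies $\log|T|\le C\ell(T)^2$.
\end{corollary}

\begin{proof}
Assume $|T|\ge2$, and let $\Delta$ be the maximal degree. Proposition \ref{prop:vertex}, applied to a star in $T$ with $\Delta$ leaves, gives $c_1\Delta\le\ell(T)+4C_2$. Now use $|T|\le(\Delta+1)^{\operatorname{diam}(T)}$ and \eqref{eq:diam}.
\end{proof}

\subsection{Step 2: cutting at an edge}

\begin{proposition}\label{prop:edge}
There is $C_3$ such that, if deleting an edge splits $T$ into subtrees $U$ and $U'$, then
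\[
\ell(U)+\ell(U')\le\ell(T)+C_3\log\ell(T).
\]
\end{proposition}

\begin{proof}
We call $U$ and $U'$ the two \emph{sides} of the edge. Let $L=\ell(T)$ and $k=\lceil2L\rceil$. Divide time into \emph{slots} of length $s$. A slot is \emph{linked} if, whenever two paths cross it on opposite sides, the starting point of each is connected to the end point of the other. By Lemma \ref{lem:pass}, this fails with probability at most $4|T|^2e^{-cs/L^2}$. By Corollary \ref{cor:size}, we can take $s=CL^4\ge1$ so that this bound is at most $e^{-k}/(2k)$.

If $\E[\tau_U]\le2es$, then $\ell(U)\le C\log L$, and we are done because $\ell(U')\le L$. So assume that $\E[\tau_U]$, and likewise $\E[\tau_{U'}]$, exceeds $2es$. By \eqref{eq:cross}, a given side then fails to be crossed during a given pair of consecutive slots with probability at most $1/e$.

Group the slots into \emph{periods} of length $S=2ks$. Call a period \emph{good} if
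\begin{itemize}
\item[(1)] all its $2k$ slots are linked;
\item[(2)] each side is crossed during some pair of consecutive slots of the period;
\item[(3)] at least one side is crossed during the union of this period and the next.
\end{itemize}
A period contains $k$ disjoint pairs of slots, and the two sides are independent. Using \eqref{eq:cross} for (3), we see that the probability $p$ that a period is not good satisfies
\begin{equation}\label{eq:bad}
p\le e^{-k}+2e^{-k}+\frac{(2S)^2}{\E[\tau_U]\,\E[\tau_{U'}]}\le\frac{e^{-L}}2+\frac{4S^2}{\E[\tau_U]\,\E[\tau_{U'}]}.
\end{equation}

Suppose that periods $1,\dots,M$ are good, and let $\gamma_m$ be a path provided by (3) for period $m$. We claim that $\gamma_m$ is infected throughout period $m+1$. This holds for $\gamma_1$, which starts at time $0$. Suppose that $\gamma_{m-1}$ is infected throughout period $m$. If $\gamma_m$ lies on the opposite side, it gets infected in that period by (1). If it lies on the same side, take a path on the other side from (2). By (1), the infection passes from $\gamma_{m-1}$ to this path in the first of its two slots, and on to $\gamma_m$ in the second. This proves the claim, so $\tau_T>M$.

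It follows that $\P[\tau_T\le M]\le Mp$. For $M=\lceil2\E[\tau_T]\rceil\le3\E[\tau_T]$, Markov's inequality gives $Mp\ge1/2$, so $p\ge1/(6\E[\tau_T])\ge e^{-L}$. Comparing with \eqref{eq:bad}, we find $\E[\tau_U]\,\E[\tau_{U'}]\le8S^2e^L$. Since $S\le CL^5$, taking logarithms ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of \eqref{eq:main1}]
Let $g(z)=z-\sqrt z$. On $[2,\infty)$ this function is increasing, $1$-Lipschitz and larger than $1/2$. Fix $K\ge2$ so large that for all $z>K$,
\begin{equation}\label{eq:K}
C_3\log z\le\tfrac12z^{1/8},\qquad C_1\log z\le\tfrac12\sqrt z,\qquad 1+\big(1-\tfrac12z^{-1/8}\big)\big(z+C_2\sqrt z\big)\le g(z).
\end{equation}
By Corollary \ref{cor:size}, there is $\delta\in(0,1)$ such that $\delta|T|\le c_1/2$ whenever $\ell(T)\le K$. We prove by induction on $|T|$ that
\begin{equation}\label{eq:ind}
\delta|T|\le g(\ell(T)).
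\end{equation}
This is clear if $L:=\ell(T)\le K$, and in particular if $|T|=1$. Assume $L>K$, and call a subtree $U$ \emph{light} if $\ell(U)\le L^{1/4}$.

\smallskip
\emph{Case 1: some edge has no light side.} Let $z\le z'$ be the values of $\ell$ on its two sides. We have $\sqrt{z+z'}\le\sqrt{z'}+\frac12\sqrt z$. The induction hypothesis, Proposition \ref{prop:edge} and \eqref{eq:K} give
\[
\delta|T|\le g(z)+g(z')\le g(z+z')-\tfrac12\sqrt z\le g(L)+C_3\log L-\tfrac12L^{1/8}\le g(L).
\]

\emph{Case 2: every edge has a light side.} Orient each edge away from a light side. There are fewer edges than vertices, so some vertex $o$ has no outgoing edge. All branches $U_i$ at $o$ are then light. With $z_i=\ell(U_i)$, we claim that
\[
\delta|U_i|\le\big(1-\tfrac12L^{-1/8}\big)\,w(z_i).
\]
If $z_i\le K$, this holds because $\delta|U_i|\le c_1/2\le w(z_i)/2$. If $z_i>K$, the induction hypothesis and \eqref{eq:K} give $\delta|U_i|\le g(z_i)\le(1-\frac12z_i^{-1/2})(z_i-C_1\log z_i)$, and we use $z_i\le L^{1/4}$. Summing over $i$ and applying Proposition \ref{prop:vertex} and \eqref{eq:K}, we obtain
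\[
\delta|T|\le1+\big(1-\tfrac12L^{-1/8}\big)\big(L+C_2\sqrt L\big)\le g(L).
\]

This proves \eqref{eq:ind}, so $\log\E[\tau_T]\ge\delta|T|-2$. If $|T|\ge2$, we also have $\E[\tau_T]\ge3/2$, the mean time needed for two given vertices both to receive a recovery mark. Together these bounds give \eqref{eq:main1}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main2}]
Write \eqref{eq:main1} as $\E[\tau_T]\ge e^{2\beta|T|}$, and let $t=e^{\beta|T|}$. By Harris' inequality and \eqref{eq:cross},
\[
\prod_{x\in T}\P\big[\xi^{\{x\}}_t=\varnothing\big]\le\P[\tau_T\le t]\le e^{-\beta|T|}.
\]
So some vertex $x$ satisfies $\P[\xi^{\{x\}}_t\ne\varnothing]\ge1-e^{-\beta}$. Take any $y\in A$. By Lemma \ref{lem:line}, with probability at least $q$ the process started from $A$ contains $x$ at time $b\operatorname{dist}(x,y)$. The Markov property now gives $\P[\xi^A_t\neq\varnothing]\ge q(1-e^{-\beta})$. Both parts of the theorem therefore hold for any positive $c<\min\{\beta,\,q(1-e^{-\beta})\}$.
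\end{proof}

\begin{thebibliography}{99}
\bibitem{BNNS} S. Bhamidi, D. Nam, O. Nguyen and A. Sly, Survival and extinction of epidemics on random graphs with general degree, \emph{Ann. Probab.} 49 (2021), 244--286.
\bibitem{CMMV} M. Cranston, T. Mountford, J.-C. Mourrat and D. Valesin, The contact process on finite homogeneous trees revisited, \emph{ALEA} 11 (2014), 385--408.
\bibitem{DG} R. Durrett and D. Griffeath, Supercritical contact processes on $\Z$, \emph{Ann. Probab.} 11 (1983), 1--15.
\bibitem{DL} R. Durrett and X.-F. Liu, The contact process on a finite set, \emph{Ann. Probab.} 16 (1988), 1158--1173.
\bibitem{DS} R. Durrett and R. H. Schonmann, The contact process on a finite set. II, \emph{Ann. Probab.} 16 (1988), 1570--1583.
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{L85} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, 1985.
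\bibitem{L99} T. M. Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}, Springer, 1999.
\bibitem{MMVY} T. Mountford, J.-C. Mourrat, D. Valesin and Q. Yao, Exponential extinction time of the contact process on finite graphs, \emph{Stochastic Process. Appl.} 126 (2016), 1974--2013; arXiv:1203.2972.
\bibitem{SV} B. Schapira and D. Valesin, Extinction time for the contact process on general graphs, \emph{Probab. Theory Related Fields} 169 (2017), 871--899; arXiv:1509.04133.
\end{thebibliography}

\end{document}
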